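\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amstext,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sv}{\mathsf{v}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Singularities of untwisting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

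\begin{abstract}
In the wild McKay correspondence for a non-linear action, each Galois
cover of the formal disc contributes a stringy invariant of an auxiliary
scheme, the untwisting variety. Yasuda asked which singularities this
scheme has when the group acts on a smooth curve, and whether all rational
double points occur. For every finite group and every cover, we show that
the local fundamental groups of the normalized untwisting surface are
cyclic of order prime to the residue characteristic. In positive
characteristic, a Frobenius base change followed by normalization leaves
only tame cyclic quotient singularities. In odd characteristic, the
rational double points that occur and lie on an arc are exactly those of
type $A$. In higher dimensions, by contrast, every complete intersection
with smooth generic fiber occurs up to a smooth factor.
\end{abstract}

\maketitle
\tableofcontents

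\section{Introduction}

Batyrev \cite{Bat99}, and Denef and Loeser \cite{DL02}, expressed the
stringy invariants of a quotient singularity in characteristic zero as a
sum over conjugacy classes. In the wild McKay correspondence, the conjugacy
classes are replaced by the $G$-covers of $D=\Spec\cO_D$, where $\cO_D$ is
a complete discrete valuation ring. For linear actions this correspondence
is now a theorem of Yasuda \cite{Yas17,Yas24}.

A wild action on a smooth variety need not be locally linear. To handle an
arbitrary action of a finite group $G$ on an affine $D$-variety $\sv$,
Yasuda \cite{Yas16} attached to each connected component $F$ of a $G$-cover
a $D$-variety $\sv^{|F|}$, the \emph{untwisting variety}. Its arcs are the
equivariant morphisms $F\to\sv$. The weight of the cover in the
correspondence is a stringy invariant of the normalization
$\sv^{|F|,\nu}$, endowed with a suitable boundary.

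For a linear action, $\sv^{|F|}$ is an affine space. For a wild non-linear
action it can be singular even though $\sv$ is smooth, and this is what
makes the weights hard to compute. Yasuda worked out one such action, the
least ramified involution of a curve in characteristic two, and found the
rational double points $A_1$ and $D_{2n}^0$ \cite[Section 10]{Yas16}. His
survey \cite[Section 9]{Yas21} records it as the only computed case. He
posed the following questions.

\begin{problem}[{\cite[Section 13.1]{Yas16}, \cite[Problem 9.2]{Yas21}}]
\label{prob}\leavevmode
\begin{enumerate}
\item Describe the singularities of $\sv^{|F|,\nu}$ for a smooth curve $\sv$.
\item Decide whether all rational double points are found among them.
\item Decide whether the untwisting variety of a hypersurface in a linear
representation is normal, and whether untwisting preserves complete
intersections.
\end{enumerate}
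\end{problem}

We answer these questions. Suppose that the residue field $k$ of $\cO_D$ is
algebraically closed, of characteristic $p$. Our main result says that,
however wild the group and the cover are, no wildness is left in the
local fundamental groups of an untwisting surface.

\begin{thm}[Propositions \ref{prop:cover}, \ref{prop:pi1} and
\ref{prop:frob}]\label{thm:main}
Let a finite group $G$ act on an affine $D$-variety $\sv$ which is smooth of
relative dimension one, and let $F$ be a connected component of a
$G$-cover of $D$.
\begin{enumerate}
\item There is a finite Galois cover $D'\to D$ such that the normalization
of $\sv^{|F|}\times_D D'$ is smooth over $D'$. The quotient of this
normalization by $\Gal(D'/D)$ is $\sv^{|F|,\nu}$.
\item The local fundamental group of every singular point of
$\sv^{|F|,\nu}$ is cyclic, of order invertible in $k$.
\item Suppose that $\cO_D=k[[t]]$ and $p>0$. For every sufficiently large
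power $q$ of $p$, the normalization of
$\sv^{|F|}\otimes_{k[[t]]}k[[t^{1/q}]]$ has only tame cyclic quotient
singularities. In particular, $\sv^{|F|,\nu}$ is the image of a surface
with such singularities under a finite universal homeomorphism.
\end{enumerate}
\end{thm}

A point through which no arc passes contributes nothing to a stringy
invariant. For the remaining points, we classify the rational double
points completely in odd characteristic.

\begin{thm}[Corollary \ref{cor:never}, Propositions \ref{prop:rdp} and
\ref{prop:An}]\label{thm:rdp}
Suppose that $\cO_D=k[[t]]$ and $p>0$, and consider the surfaces
$\sv^{|F|,\nu}$ of Theorem \ref{thm:main}.
\begin{enumerate}
\item For every $n\ge1$, the singularity $A_n$ occurs at a point lying on
an arc. One can take $G=\ZZ/p\ZZ$ and take $\sv$ with its action to be
defined over $k$.
\item A rational double point lying on an arc is of type $A$, unless $p=2$
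and it is a simply connected point of type $D$.
\item The singularity $D_4$ for $p\neq2$, and the singularity $D_4^1$ for
$p=2$, do not occur at any point.
\end{enumerate}
\end{thm}

Thus Problem \ref{prob}(2) has a negative answer in every positive
characteristic. Since $A_{n}$ has local fundamental group $\ZZ/(n+1)\ZZ$
when $p\nmid n+1$, Theorem \ref{thm:main}(2) is sharp.

Theorem \ref{thm:main}(1) fails already in relative dimension two
(Example \ref{ex:surface}). In large dimension, the simplest wild group
produces all complete intersection singularities with smooth generic fiber.

\begin{thm}[Section \ref{sec:higher}]\label{thm:univ}
Suppose that $\cO_D=k[[t]]$ and $p>0$. Let $Y\subset\Aff^n_D$ be defined by
$r\ge1$ equations, flat of relative dimension $n-r$ over $D$, with smooth
generic fiber. Then $\ZZ/p\ZZ$ acts on $\sv=\Aff_D^{n+r}$ in such a way that,
for every sufficiently ramified Artin--Schreier cover $F$, the $t$-adic
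completions of $\sv^{|F|}$ and $Y\times_D\Aff_D^{2r}$ are isomorphic.
\end{thm}

Both parts of Problem \ref{prob}(3) have negative answers, even for smooth
$\sv$ (Examples \ref{ex:nonnormal} and \ref{ex:ci}).

The proof of Theorem \ref{thm:main} starts from the observation that
untwisting is an interpolation problem. If $s$ is a uniformizer of $\cO_F$,
a point $x$ of the generic fiber of $\sv$ gives an integral point of
$\sv^{|F|}$ when the values of functions on the orbit of $x$ can be
interpolated integrally at the conjugates of $s$. On a curve this condition
typically cuts out finitely many closed discs. A finite group of
automorphisms of the affine line that fixes a point is tame and cyclic,
which gives assertion (2). An averaging argument then gives assertion (3).

Several ingredients come from earlier work. Twists were studied through
fixed points of Weil restrictions by Edixhoven \cite{Edi92} in the tame
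case, and untwisting without an embedding is treated with stacks in
\cite{Yas24}. Galois quotients of smooth arithmetic surfaces are studied in
\cite{Lor14,OW20}, and forms of discs in \cite{Duc13,Sch15}. Our averaging
is the normalized trace argument of Tate \cite{Tat67}. The use of
inseparable extensions to remove wild ramification is central to
\cite{Tem13}. The proof of Theorem \ref{thm:univ} uses the Tougeron--Elkik
argument \cite{Elk73}.

Our results concern singularities only. We do not obtain a formula for the
weights of a general non-linear action, which is the larger problem behind
Yasuda's questions. A few rational double points are also left undecided
(see Section \ref{sec:concl}).

In Section \ref{sec:interp}, we describe untwisting varieties by
interpolation. Section \ref{sec:curve} proves Theorem \ref{thm:main}. In
Sections \ref{sec:rdp} and \ref{sec:AS}, we respectively exclude and
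construct rational double points. Section \ref{sec:higher} deals with higher
dimensions, and Section \ref{sec:concl} lists what remains open.

\subsection{Convention and notation}

The ring $\cO_D$ has uniformizer $t$, fraction field $K$ and algebraically
closed residue field $k$. It may have mixed characteristic, except where we
write $\cO_D=k[[t]]$. A \emph{$D$-variety} is a flat separated $D$-scheme of
finite type with geometrically integral generic fiber. An \emph{arc} is a
section of the structure morphism. Groups act on rings from the left, and
tensor products are over $\cO_D$ unless indicated.

We fix a connected component $F$ of a $G$-cover, with stabilizer
$H\subset G$. Its function field $L$ is a totally ramified Galois extension
of $K$ with group $H$. We put $h:=\sharp H$ and choose a uniformizer $s$, so
that $\cO_F=\cO_D[s]$. The \emph{local fundamental group} of a normal surface
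at a closed point is the \'etale fundamental group of the punctured spectrum
of the complete local ring. Rational double points are named as in
\cite{Art77}.

\section{Untwisting and interpolation}\label{sec:interp}

Let $\sv=\Spec R$ be an affine $D$-variety with a $G$-action. We recall the
construction of \cite[Sections 4 and 7]{Yas16}. Choose an equivariant closed
immersion $\sv\hookrightarrow V=\Spec\Sym M$, where $M$ is a free
$\cO_D$-module of finite rank with a $G$-action. Put
\[
\Xi:=\Hom^H_{\cO_D}(M,\cO_F)\quad\text{and}\quad
V^{|F|}:=\Spec\Sym\Xi^\vee .
\]
By Galois descent, the evaluation map $M\to\Xi^\vee\otimes\cO_F$ induces an
isomorphism
\begin{equation}\label{eq:u}
(\Sym M)\otimes L\cong(\Sym\Xi^\vee)\otimes L .
\end{equation}
It is equivariant when $H$ acts diagonally on the left and through $L$
alone on the right. The untwisting variety $\sv^{|F|}$ is the image in
$V^{|F|}$ of the closure of $\sv\otimes L$ in $V^{|F|}\times_DF$. Its
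coordinate ring is therefore the image of $\Sym\Xi^\vee$ in $R\otimes L$.

Let $T:=(R\otimes L)^H$, so that $R\otimes L=T\otimes_KL$. Given an
$\cO_D$-basis $e_0,\dots,e_{h-1}$ of $\cO_F$, we write each $f\in R$
uniquely as
\[
f=\sum_{i=0}^{h-1}c_i(f)e_i\qquad(c_i(f)\in T).
\]
Let $B\subset T$ be the $\cO_D$-subalgebra generated by all the $c_i(f)$.
This is the smallest $\cO_D$-subalgebra of $T$ with
$R\subset B\otimes\cO_F$. Hence it does not depend on the basis, and it is
enough to let $f$ run over generators of the $\cO_D$-algebra $R$.

\begin{lem}\label{lem:B}
We have $\sv^{|F|}=\Spec B$.
\end{lem}

\begin{proof}
First let $\sv=V$ and $m\in M$. Under \eqref{eq:u}, the element $c_i(m)$ is
the linear form on $\Xi$ sending $\xi$ to the coefficient of $e_i$ in
$\xi(m)$. The same rule defines linear forms on $\Hom_{\cO_D}(M,\cO_F)$, and
they span its dual. The submodule $\Xi$ is saturated, hence a direct
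summand, so the $c_i(m)$ span $\Xi^\vee$. This proves the lemma for $V$. The
general case follows by taking images in $R\otimes L$.
\end{proof}

In particular,
\begin{equation}\label{eq:sandwich}
R\otimes\cO_F\subset B\otimes\cO_F\subset R\otimes L .
\end{equation}
We can make the middle ring explicit. Enumerate
$H=\{g_0=1,g_1,\dots,g_{h-1}\}$ and put $s_l:=g_l(s)$. For $f\in R$ and
$0\le i<h$, define the \emph{divided difference}
\[
\delta_i(f):=\sum_{l=0}^{i}
\frac{g_l(f)}{\prod_{0\le l'\le i,\ l'\ne l}(s_l-s_{l'})}\in R\otimes L .
\]

\begin{prop}\label{prop:interp}
The $\cO_F$-algebra $B\otimes\cO_F$ is generated by the $\delta_i(f)$, where
$0\le i<h$ and $f$ runs over generators of $R$. The morphism
$\sv^{|F|}\times_DF\to\sv$ given by \eqref{eq:sandwich} sends every point
of the special fiber to an $H$-fixed point.
\end{prop}

\begin{proof}
Take $e_i=s^i$ and put $\Phi_f(Z):=\sum_ic_i(f)Z^i\in B[Z]$. Then
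$\Phi_f(s)=f$. Since the coefficients are $H$-invariant, we get
$\Phi_f(s_l)=g_l(f)$ for all $l$. Newton's interpolation formula gives
\[
\Phi_f(Z)=\sum_{i=0}^{h-1}\delta_i(f)\prod_{l<i}(Z-s_l).
\]
The products on the right form an $\cO_F$-basis of the polynomials of degree
less than $h$. Thus the $c_i(f)$ and the $\delta_i(f)$ span the same
$\cO_F$-module, which proves the first assertion. The second holds because
$g_l(f)-f=\Phi_f(s_l)-\Phi_f(s)$ is divisible by $s$ in $B\otimes\cO_F$.
\end{proof}

\section{Untwisting a smooth curve}\label{sec:curve}

In this section and the next, $\sv$ is smooth of relative dimension one
over $D$.

\subsection{A smooth Galois cover}

Let $A$ be a flat $\cO_D$-algebra of finite type, with $t$-adic completion
$\hat A$. We put $\cU(A):=\Sp\hat A[1/t]$. This affinoid is the set of points
of the generic fiber at which all elements of $A$ have absolute value at
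most one. We will use the following standard comparison, also over finite
extensions of $\cO_D$.

\begin{lem}\label{lem:bounded}
Suppose that $A[1/t]$ is smooth over $K$, and let $A^\nu$ be the
normalization of $A$. Then the $t$-adic completion of $A^\nu$ is the ring of
power-bounded functions on $\cU(A)$.
\end{lem}

\begin{proof}
Since $A$ is excellent, $A^\nu$ is finite over $A$ and its completion is
normal. Also $A^\nu[1/t]=A[1/t]$. Hence the completion of $A^\nu$ is the
integral closure of $\hat A$ in $\hat A[1/t]$. For a surjection from a Tate
algebra onto an affinoid algebra, the power-bounded elements of the target
are exactly those integral over the power-bounded elements of the source
\cite[6.3.4]{BGR84}. This proves the lemma.
\end{proof}

\begin{prop}\label{prop:cover}
There is a finite Galois extension $K'/K$ containing $L$, with valuation
ring $\cO'$ and group $\Gamma$, such that the normalization $W$ of
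$\sv^{|F|}\otimes\cO'$ has the following properties.
\begin{enumerate}
\item It is smooth over $\cO'$, and $W/\Gamma=\sv^{|F|,\nu}$.
\item Each connected component of its special fiber either is isomorphic
to $\Aff^1_k$, or maps isomorphically onto a component of $\sv\otimes k$ on
which $H$ acts trivially.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:sandwich}, the ring $B\otimes\cO_F$ is generated over
$R\otimes\cO_F$ by finitely many elements
$\phi_1,\dots,\phi_r\in R\otimes L$. Thus $\cU(B\otimes\cO_F)$ is the
subdomain of $\cU(R\otimes\cO_F)$ given by
\begin{equation}\label{eq:weier}
|\phi_1|\le1,\ \dots,\ |\phi_r|\le1 .
\end{equation}
The connected components of $\cU(R\otimes\cO_F)$ correspond to those of the
smooth affine curve $\sv\otimes k$. Fix one of them, $\cV$, with reduction
$C_0$. If \eqref{eq:weier} holds everywhere on $\cV$, then $\cV$ is a
component of $\cU(B\otimes\cO_F)$.

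Otherwise consider any $\phi_i$ whose supremum norm on $\cV$ exceeds one. We
can write $\phi_i=\lambda\psi$ on $\cV$, where $\lambda\in L$,
$|\lambda|>1$, and $\psi$ is power-bounded with nonzero reduction on $C_0$.
The inequality $|\phi_i|\le1$ can hold only in the residue classes of the
finitely many zeros of this reduction. Such a class is an open unit disc,
and the complete local ring of the model there is $\cO_F[[z]]$. By
Weierstrass preparation, $\psi$ is a unit times a distinguished polynomial
$P(z)$. Over an algebraic closure $\bar K$, the set
$\{|P(z)|\le|\lambda|^{-1}\}$ is a finite union of closed discs centered at
the roots of $P$. Their radii lie in $|\bar K^\times|$ and are less than one.

Two closed discs are disjoint or nested. It follows that \eqref{eq:weier}
defines in $\cV$ a finite disjoint union of closed discs, possibly empty.
The separable closure of $K$ is dense in $\bar K$ and has the same value
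group. We can therefore choose a finite Galois extension $K'/K$ containing
$L$ such that all these discs, for all $\cV$, have centers in $K'$ and radii
in $|K'^\times|$.

By Lemma \ref{lem:bounded}, the $t$-adic completion of the coordinate ring
of $W$ is now a product of copies of $\cO'\langle z\rangle$ and of direct
factors of the completion of $R\otimes\cO'$. So the special fiber of $W$ is
a disjoint union of affine lines and of components of $\sv\otimes k$. The
latter are pointwise fixed by $H$, by Proposition \ref{prop:interp}. As $W$
is flat with smooth fibers, it is smooth. Finally, the $\Gamma$-invariants
of the integral closure of $B$ in $T\otimes_KK'$ form the integral closure
of $B$ in $T$. Hence $W/\Gamma=\sv^{|F|,\nu}$.
\end{proof}

\subsection{Local fundamental groups}

Let $x$ be a closed point of the special fiber of $\sv^{|F|,\nu}$. Choose a
point $Q\in W$ above it, with stabilizer $\Gamma_Q$, and a uniformizer $\pi$
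of $\cO'$. We put
\[
S:=\hat\cO_{W,Q}\quad\text{and}\quad
X:=\Spec S^{\Gamma_Q}=\Spec\hat\cO_{\sv^{|F|,\nu},x}.
\]

\begin{lem}\label{lem:chi}
There are a coordinate $z$ with $S=\cO'[[z]]$ and a character
$\chi:\Gamma_Q\to k^\times$ such that
\[
\gamma(z)\equiv\chi(\gamma)z\pmod{\pi}\qquad(\gamma\in\Gamma_Q).
\]
\end{lem}

\begin{proof}
The group $\Gamma_Q$ acts $k$-linearly on the component of the special fiber
through $Q$. If this component is an affine line, let $z$ lift an affine
coordinate vanishing at $Q$. Every automorphism fixing $Q$ multiplies that
coordinate by a scalar.

In the other case of Proposition \ref{prop:cover}(2), the action on the
component is trivial, because $W\to\sv$ is equivariant with respect to
$\Gamma\to H$. Then any coordinate works, with $\chi=1$.
\end{proof}

Put $\Gamma_0:=\ker\chi$ and $a:=[\Gamma_Q:\Gamma_0]$. The group
$\Gamma_Q/\Gamma_0$ embeds in $k^\times$, so it is cyclic and $a$ is
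invertible in $k$.

\begin{prop}\label{prop:pi1}
The universal cover of $X\setminus\{x\}$ is the punctured spectrum of
$S^{\Gamma_0}$. Hence the local fundamental group at $x$ is cyclic of order
$a$.
\end{prop}

\begin{proof}
By purity of the branch locus, the punctured spectrum of the regular ring
$S$ is simply connected. So every connected \'etale Galois cover of
$X\setminus\{x\}$ is the punctured spectrum of $S^{\Gamma_1}$ for a normal
subgroup $\Gamma_1\subset\Gamma_Q$. Such a cover is \'etale exactly when
$\Gamma_1$ contains the inertia groups of all height one primes of $S$.

The inertia group of $(\pi)$ is $\Gamma_0$, by Lemma \ref{lem:chi}. The
residue field of any other height one prime contains $K'$, on which
$\Gamma$ acts faithfully, so its inertia group is trivial.
\end{proof}

\subsection{Frobenius base change}

The subgroup $\Gamma_0$ may be wild, and it acts trivially on $z$ only
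modulo $\pi$. After an inseparable base change we can remove the error term.

\begin{prop}\label{prop:frob}
Suppose that $\cO_D=k[[t]]$ and $p>0$. For every sufficiently large power
$q$ of $p$, the normalization of $\sv^{|F|}\otimes\cO_D^{1/q}$ is, formally
at the point above each $x$, the quotient of a smooth surface germ by a
cyclic group of order $a$.
\end{prop}

\begin{proof}
Since $K'/K$ is separable, we have $K'\otimes_KK^{1/q}=K'^{1/q}$, a Galois
extension of $K^{1/q}$ with group $\Gamma$. The scheme
$W\otimes_{\cO'}\cO'^{1/q}$ is smooth over $\cO'^{1/q}$, so its quotient by
$\Gamma$ is the normalization in question. Its complete local ring at $Q$
is $\cO'^{1/q}[[z]]$.

Choose $\theta\in\cO'$ with $b:=\sum_{\gamma\in\Gamma_Q}\gamma(\theta)\ne0$,
and take $q$ so large that $|\pi|<|b|^{1/q}$. As $\Gamma$ has only finitely
many subgroups, one bound on $q$ serves for all $Q$. Put
\[
z':=b^{-1/q}\sum_{\gamma\in\Gamma_Q}
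\chi(\gamma)^{-1}\gamma(\theta^{1/q}z).
\]
Then $\gamma(z')=\chi(\gamma)z'$ for all $\gamma\in\Gamma_Q$. Moreover, by
Lemma \ref{lem:chi},
\[
z'-z=b^{-1/q}\sum_{\gamma\in\Gamma_Q}\gamma(\theta)^{1/q}
\bigl(\chi(\gamma)^{-1}\gamma(z)-z\bigr)
\in\pi b^{-1/q}\,\cO'^{1/q}[[z]] .
\]
Since $|\pi b^{-1/q}|<1$, we have $\cO'^{1/q}[[z]]=\cO'^{1/q}[[z']]$. The
$\Gamma_0$-invariant subring is
\[
(\cO'^{\Gamma_0})^{1/q}[[z']],
\]
a power series ring in two variables over $k$. It remains to divide by
$\Gamma_Q/\Gamma_0$, which is cyclic of order $a$.
\end{proof}

The normalization in Proposition \ref{prop:frob} is finite and purely
inseparable over the normal scheme $\sv^{|F|,\nu}$, hence universally
homeomorphic to it. The generic fibers are smooth, so all singular points
lie in the special fibers. This completes the proof of Theorem
\ref{thm:main}.

\section{Rational double points}\label{sec:rdp}

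We keep the notation of the last section. For $n$ invertible in $k$, every
unit on $X$ is an $n$-th power, and Kummer theory gives
\begin{equation}\label{eq:kummer}
\Cl(X)[n]\cong\Hom(\pi_1(X\setminus\{x\}),\mu_n).
\end{equation}
If $x$ is a rational double point, then $\Cl(X)$ is the cokernel of the
Cartan matrix of its Dynkin diagram \cite[Sections 17 and 24]{Lip69}. For
$D_n$ this group has order four, and it is $(\ZZ/2\ZZ)^2$ when $n$ is even.

\begin{cor}\label{cor:never}
If $p\ne2$, then $\sv^{|F|,\nu}$ has no point of type $D_{n}$ with $n$ even.
If $\cO_D=k[[t]]$ and $p=2$, then it has no point of type $D_4^1$.
\end{cor}

\begin{proof}
In the first case the local fundamental group would not be cyclic, by
\eqref{eq:kummer}. The singularity $D_4^1$ has local fundamental group
$\ZZ/2\ZZ$ \cite{Art77}. Both contradict Proposition \ref{prop:pi1}.
\end{proof}

The special fiber of $X$ is the image of $\Spec S/(\pi)$, hence is
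irreducible. We write $\operatorname{div}(t)=NC$, with $C$ a prime divisor
on $X$.

\begin{lem}\label{lem:N}
The integer $a$ divides $N$. If $x$ is a singular point, then $N\ge2$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:pi1}, the function $t$ has the same order $N$ along
the special fiber of $\Spec S^{\Gamma_0}$. The ring $S^{\Gamma_0}$ contains
$\cO'^{\Gamma_0}$, whose ramification index over $\cO_D$ is
$[\Gamma:\Gamma_0]$. This index divides $N$ and is a multiple of $a$.

Suppose that $N=1$. Then $\sv^{|F|,\nu}\to D$ is smooth on a punctured
neighborhood of $x$. So $\sv^{|F|,\nu}\otimes\cO'$ is regular in codimension
one near $x$. It is Cohen--Macaulay, being finite and flat over a normal
surface. Hence it is normal near $x$, and agrees there with $W$. Smoothness
descends from $\cO'$ to $\cO_D$, so $x$ is not singular.
\end{proof}

\begin{prop}\label{prop:rdp}
Suppose that $x$ is a rational double point and that an arc passes through
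$x$. Then either $x$ is of type $A$, or $p=2$ and $x$ is of type $D$ with
trivial local fundamental group.
\end{prop}

\begin{proof}
The arc defines a prime divisor $Z\neq C$ on $X$ with
$Z\cdot\operatorname{div}(t)=1$. For Mumford's intersection pairing
\cite{Mum61}, this says
\[
Z\cdot C=\frac1N .
\]
On the minimal resolution, let $E_i$ be the exceptional curves and
$\tilde Z,\tilde C$ the strict transforms. If $(m_{ij})$ is the inverse of
the Cartan matrix $(-E_i\cdot E_j)$, then by definition
\[
Z\cdot C=\tilde Z\cdot\tilde C
+\sum_{i,j}m_{ij}(\tilde Z\cdot E_i)(\tilde C\cdot E_j).
\]
All terms are nonnegative, and both strict transforms meet the exceptional
locus. Therefore $1/N\ge\min m_{ij}$. The minima are as follows.
\[
\begin{array}{c|cccc}
 & D_n & E_6 & E_7 & E_8\\ \hline
\min m_{ij} & 1/2 & 2/3 & 1 & 2
\end{array}
\]
Since $N\ge2$ by Lemma \ref{lem:N}, type $E$ is impossible, and type $D$
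forces $N=2$. In the latter case $a$ divides $2$. If $p\ne2$, then
\eqref{eq:kummer} with $n=4$ shows that $4$ divides $a$, a contradiction.
Hence $p=2$, and then $a=1$ because $a$ is odd.
\end{proof}

\section{Artin--Schreier examples}\label{sec:AS}

From now on $\cO_D=k[[t]]$ with $p>0$, and $G=H=\langle\sigma\rangle$ has
order $p$. For a positive integer $j$ prime to $p$, let $F_j$ be the cover
given by
\[
\eta^p-\eta=t^{-j},\qquad\sigma(\eta)=\eta+1 .
\]
The elements
\begin{equation}\label{eq:basis}
t^{\lceil lj/p\rceil}\eta^l\qquad(0\le l<p)
\end{equation}
form an $\cO_D$-basis of $\cO_{F_j}$, since their normalized valuations are
$0,1,\dots,p-1$ in some order. The same holds for any cover of ramification
jump $j$, that is, with $t^{-j}$ replaced by any element of order $-j$.

\begin{example}\label{ex:nonnormal}
Let $p=2$, let $\sigma$ exchange the coordinates $x_1,x_2$ of $\Aff_D^2$, and
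let $\sv$ be the smooth hypersurface $x_1+x_2=(x_1x_2)^m$, where $m\ge1$.
Let $F$ be given by $s^2+t^ns+t=0$, where $n\ge1$. Writing $x_1=x+ys$ with
$x,y\in T$, we have $x_2=x+y(s+t^n)$. By Lemma \ref{lem:B}, the untwisting
variety is
\[
t^ny=(x^2+t^nxy+ty^2)^m .
\]
The case $m=1$ is the one in \cite[Section 10]{Yas16}. For $m=n=1$, the
origin is a point of type $A_1$ lying on the arc $x=y=0$.

For $m,n\ge2$, the equation lies in the ideal $(t,x)^2$. Then $\sv^{|F|}$ is
singular along a curve, and hence is not normal.
\end{example}

For a positive integer $J$ prime to $p$, let $C_J$ be the normalization of
$\Spec k[u]$ in the extension $y^p-y=u^{-J}$, with $\sigma(y)=y+1$. This is
a smooth affine curve. As in \eqref{eq:basis}, its coordinate ring has the
$k[u]$-basis $u^{\lceil iJ/p\rceil}y^i$, $0\le i<p$.

\begin{lem}\label{lem:AS}
Let $\sv=C_J\times_kD$ and $c:=y-\eta$, so that $c^p-c=u^{-J}-t^{-j}$. The
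coordinate ring $B$ of $\sv^{|F_j|}$ is generated over $\cO_D[u]$ by
\[
b_{il}:=u^{\lceil iJ/p\rceil}\,c^{\,i-l}\,t^{-\lceil lj/p\rceil}
\qquad(0\le l\le i<p).
\]
\end{lem}

\begin{proof}
The elements $u$ and $c$ are invariant. The coordinates of
$u^{\lceil iJ/p\rceil}(c+\eta)^i$ in the basis \eqref{eq:basis} are
$\binom{i}{l}b_{il}$, and these binomial coefficients are nonzero in $k$.
Now apply Lemma \ref{lem:B}.
\end{proof}

\begin{prop}\label{prop:An}
For every $n\ge1$ there are a smooth $G$-curve $\sv$ defined over $k$ and a
cover $F$ such that $\sv^{|F|,\nu}$ has a point of type $A_n$ lying on an
arc.
\end{prop}

\begin{proof}
The case $(p,n)=(2,1)$ is contained in Example \ref{ex:nonnormal}, so we may
assume $pn>n+1$. Put $m:=1$ if $p\nmid n$ and $m:=2$ if $p\mid n$. Then
\[
J:=m(n+1)-1\quad\text{and}\quad j:=p(m-1)+1
\]
are prime to $p$. We use Lemma \ref{lem:AS} with these values. Note that
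\begin{equation}\label{eq:dom}
\frac{pJ}{n+1}-j=\frac{pn}{n+1}-1>0 .
\end{equation}

The curve $\Spec T$ is the normalization of the $u$-line over $K$ in the
extension generated by $c$. Let $\cA$ be the part of its analytification
where $|u|^J<|t|^j$. The substitution
\[
u':=u\,(1-u^Jt^{-j})^{-1/J}
\]
is an automorphism of the disc $|u|^J<|t|^j$ with $|u'|=|u|$. It turns the
equation into $c^p-c=u'^{-J}$. Thus $\cA$ is identified with a part of the
residue disc of $C_J$ at its ramified point. If $z$ is a local parameter of
$C_J$ there, then $\cA$ is the disc $|z|^{pJ}<|t|^j$, and on it
\[
|u|=|z|^p\quad\text{and}\quad|c|=|z|^{-J}.
\]

Put $\epsilon_i:=p\lceil iJ/p\rceil-iJ$. The numbers
$\epsilon_1,\dots,\epsilon_{p-1}$ are a permutation of $1,\dots,p-1$. On
$\cA$ we have $|u|\le1$ and $|b_{i0}|\le1$. For $1\le l\le i$ we have
$\lceil lj/p\rceil=l(m-1)+1$. So, with $\ord t=1$, the condition
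$|b_{il}|\le1$ reads
\[
\ord z\ge\frac{l(m-1)+1}{lJ+\epsilon_i}.
\]
Now
\[
(lJ+\epsilon_i)-(n+1)\bigl(l(m-1)+1\bigr)=n(l-1)+(\epsilon_i-1)\ge0,
\]
with equality for $l=1$ and $\epsilon_i=1$. Hence $\cU(B)\cap\cA$ is the
closed disc $|z|^{n+1}\le|t|$, which is contained in $\cA$ by
\eqref{eq:dom}.

On this disc $|u^Jt^{-j}|$ is bounded by a constant less than one, while on
the rest of $\cU(B)$ it is at least one. Therefore the disc is a connected
component of $\cU(B)$. Its ring of power-bounded functions is
\[
\cO_D\langle z,w\rangle/(z^{n+1}-tw).
\]
By Lemma \ref{lem:bounded}, this ring is a direct factor of the completed
coordinate ring of $\sv^{|F_j|,\nu}$. Its origin is of type $A_n$ and lies on
the arc $z=w=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:rdp}.

\section{Higher dimensions}\label{sec:higher}

\begin{example}\label{ex:surface}
Let $p=2$ and $\sv=\Spec\cO_D[x,y,(1+xy)^{-1}]$, with $\sigma(x)=x$ and
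$\sigma(y)=y/(1+xy)$. The elements $\sigma(f)-f$ generate the ideal
$(xy^2)$. By Proposition \ref{prop:interp}, for any connected $G$-cover $F$,
the scheme $\sv^{|F|}\times_DF$ is given by
\[
xy^2=(\sigma(s)-s)\,w .
\]
Over any finite extension $k[[\pi]]$ of $\cO_F$, this becomes $xy^2=\pi^ew$
with $e\ge1$, after rescaling $w$. The normalization is formally toric, with
a three-dimensional cone having four rays, so it is singular. Thus Theorem
\ref{thm:main}(1) does not extend to relative dimension two.
\end{example}

Let $f=(f_1,\dots,f_r)$ be elements of $\cO_D[x]=\cO_D[x_1,\dots,x_n]$, not
all zero. We let $G$ act on $\sv=\Spec\cO_D[x,w_1,\dots,w_r]$ by
\begin{equation}\label{eq:transl}
\sigma(x_i)=x_i,\qquad\sigma(w_i)=w_i+f_i(x).
\end{equation}

\begin{lem}\label{lem:transl}
If $F$ has ramification jump $j$ and $m:=\lceil j/p\rceil$, then
\[
\sv^{|F|}\cong\Spec\cO_D[x,f_1/t^m,\dots,f_r/t^m]\times_D\Aff_D^r .
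\]
\end{lem}

\begin{proof}
The elements $c_i:=w_i-f_i\eta$ are invariant and algebraically independent
over $K(x)$. The expansion of $w_i$ in the basis \eqref{eq:basis} is
$c_i+(f_i/t^m)\cdot t^m\eta$. Now apply Lemma \ref{lem:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Let $f$ be the equations of $Y$, written as a column, and take the action
\eqref{eq:transl}. Let $y=(y_1,\dots,y_r)$ be new variables. The special
fiber of $Y$ is a complete intersection of codimension $r$, so
$\cO_D[x,y]/(f-t^my)$ is flat over $\cO_D$. Hence this ring equals
$\cO_D[x,f/t^m]$. Put $A:=\cO_D\langle x,y\rangle$. By Lemma
\ref{lem:transl}, it suffices to prove
\[
A/(f)\cong A/(f-t^my)\qquad(m\gg0).
\]

Let $\partial f$ be the Jacobian matrix. Since the generic fiber of $Y$ is
smooth, some power $t^e$ lies in the ideal generated by $f$ and the
$r\times r$ minors of $\partial f$. By Cramer's rule there is an
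$n\times r$ matrix $M$ over $\cO_D[x]$ with
\[
\partial f\cdot M=t^eI+M',
\]
where the entries of $M'$ lie in $(f)$.

Let $m>2e$. Define a continuous $\cO_D$-endomorphism $\varphi$ of $A$ by
$\varphi(x)=x-t^{m-e}My$ and $\varphi(y)=y$. It is the identity modulo $t$,
hence an automorphism. Taylor expansion gives
\[
\varphi(f)=(f-t^{m-e}M'y)-t^m(y-t^{m-2e}\rho)
\]
for a column $\rho$ with entries in $A$. The first bracket equals $Uf$ for a
matrix $U\equiv I$ modulo $t$, and $U$ is invertible over $A$. Therefore
$\varphi$ maps the ideal $(f)$ onto $(f-t^my')$, where
\[
y':=U^{-1}(y-t^{m-2e}\rho)\equiv y\pmod t .
\]
The automorphism $x\mapsto x$, $y\mapsto y'$ of $A$ maps $(f-t^my)$ onto the
same ideal. This proves the theorem.
\end{proof}

\begin{example}\label{ex:ci}
Take $n=2$, $f=(x_1^2,x_1x_2,x_2^2)$ and $j=1$. Let $V=\Aff_D^8$ have
coordinates $x,y,w$, with the linear action fixing $x,y$ and sending $w$ to
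$w+y$. Then $\sv\cong\Aff_D^5$ is the smooth complete intersection $y=f(x)$
in $V$. By Lemma \ref{lem:transl}, the variety $\sv^{|F|}$ is the product of
$\Aff_D^3$ with the base change to $D$ of the spectrum of
\[
k[t,\,x_1,\,x_2,\,x_1^2/t,\,x_1x_2/t,\,x_2^2/t].
\]
Putting $t=\xi_0^2$ and $x_i=\xi_0\xi_i$ identifies this ring with the second
Veronese subring of $k[\xi_0,\xi_1,\xi_2]$. At its vertex it has embedding
codimension three and needs six equations. So $\sv^{|F|}$ is not a local
complete intersection.
\end{example}

\section{Concluding remarks}\label{sec:concl}

\subsection{The remaining rational double points}

For $p\ge7$, the only rational double points with cyclic local fundamental
group are the $A_n$ and the $D_n$ with $n-2$ a power of $p$ \cite{Art77}.
Proposition \ref{prop:rdp} excludes the second family at points lying on an
arc. We do not know whether it occurs at other points. In characteristics
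$2$, $3$ and $5$, further types remain undecided at points without arcs.

In characteristic two, the points $D_{2n}^0$ occur on arcs by
\cite[Section 10]{Yas16}. We have not decided whether the other simply
connected points of type $D$ do.

\subsection{Weights}

Theorem \ref{thm:main}(3) does not reduce the computation of weights to the
tame case, because a Frobenius base change alters the space of arcs. For
curves, a natural next step is to bound the power $q$ in terms of $G$ alone.
The bound given by our proof depends on the cover. In higher dimensions,
Theorem \ref{thm:univ} shows that computing weights by resolving untwisting
varieties requires handling arbitrary complete intersections with smooth
generic fiber, already for $G=\ZZ/p\ZZ$.

\end{document}
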